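\documentclass[11pt]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,framed,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{informal}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1} (informal).}\itshape}{\par\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\di}{\,\mathrm d}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\tl}{tl}
\DeclareMathOperator{\lab}{lab}
\DeclareMathOperator{\vol}{vol}

\title{A Cut Criterion for the Decomposition of Dynamic Flows}
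\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graf, Harks and Schwarz proved that an integrable dynamic $s,d$-flow decomposes into $s,d$-walks and cycles of zero transit time if the travel times are absolutely continuous and first-in first-out. We remove all three assumptions. For arbitrary measurable travel times, a dynamic flow of possibly infinite mass has such a decomposition if and only if every measurable set of node--time pairs is entered and left by the same amount of flow.

This is the zero case of a min--max theorem. Every dynamic flow decomposes once infinite walks are allowed, and the least possible mass of particles that never arrive equals the supremum of inflow minus outflow over all cuts of finite outflow. A single decomposition simultaneously minimizes this mass, the mass of particles without a departure, and the flow on zero-time cycles. We also characterize the flows that decompose into finite $s,d$-walks alone, and show that deciding decomposability into simple paths is NP-hard. The decomposition results follow from a theorem on $\sigma$-finite flows in arbitrary measurable digraphs.
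\end{abstract}

\section{Introduction}

A dynamic flow records how much flow enters each edge of a network at each moment. The notion goes back to Ford and Fulkerson~\cite{FF}. In traffic models, the time needed to cross an edge varies and depends on the flow itself. One can describe such a flow by its edge inflows or by the inflows into entire walks, and the \emph{flow decomposition problem} asks for a passage from the first description to the second. For static flows this is possible by Gallai's theorem~\cite{Gallai}.

Graf, Harks and Schwarz~\cite[Theorem~2.4]{GHS} proved a dynamic counterpart under three assumptions: the edge inflows are integrable, the travel times are absolutely continuous, and the edges are first-in first-out (FIFO). Integrability is a real restriction. It excludes a source that emits flow at a constant rate forever, which is a standard setting for dynamic equilibria~\cite{CCO}. It also cannot simply be deleted, since Koch~\cite[Example~3.48]{Koch} found a non-integrable flow without a decomposition. In this paper we determine exactly which dynamic flows are decomposable, and by how much the others fail.

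\subsection{Our Results}

We allow all nonnegative Borel travel times and all $\sigma$-finite edge inflows. This includes every measurable inflow rate with finite values, as well as point masses. A \emph{cut} is a Borel set $X$ of node--time pairs. Let $\inn(X)$ and $\out(X)$ be the amounts of flow that enter and leave $X$, counting what is injected at the source and absorbed at the destination. Both may be infinite.

\begin{informal}{thm:main}
An edge $s,d$-flow decomposes into finite $s,d$-walks and cycles of zero transit time if and only if $\inn(X)=\out(X)$ for every cut $X$.
\end{informal}

For integrable flows the condition follows at once from flow conservation, so the theorem contains that of~\cite{GHS}. If the condition fails, some particles must travel along infinite walks. Their minimum mass is again determined by cuts.

\begin{informal}{thm:minmax}
Every edge $s,d$-flow decomposes into finite walks, infinite walks and cycles of zero transit time, and
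\[
\min_{\text{decompositions}}(\text{mass that never arrives})=\sup_{X:\ \out(X)<\infty}\bigl(\inn(X)-\out(X)\bigr).
\]
The reversed formula holds for the mass without a departure. One decomposition attains both minima and also has the least possible cycle flow on every edge.
\end{informal}

The optimal decomposition is obtained as follows.

\begin{framed}
\noindent\textbf{Sorted routing.}
\begin{enumerate}[nosep]
\item Choose integrable subflows $g^1\le g^2\le\dots$ that increase to the given flow and violate flow conservation by little more than the cuts force them to.
\item Give the part $g^n-g^{n-1}$ of the flow the label $n$.
\item At each node and time, sort the incoming and the outgoing flow by label and match them in this order. A small fraction is instead matched proportionally.
\item Follow the matchings to obtain walks. Split the remaining flow into cycles.
\end{enumerate}
\end{framed}

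Theorem~\ref{thm:pure} extends the characterization of \emph{pure} decompositions, those without cycle inflows, from~\cite[Theorem~2.5]{GHS} to the same generality. Finally, \cite{GHS} asks which flows decompose into simple paths and how to compute such a decomposition. Theorem~\ref{thm:hard} shows that the decision problem is NP-hard, even for unit travel times.

\subsection{Challenges and Technical Contributions}

For flows of finite mass there are two known methods. One subtracts as much as possible along one walk after another~\cite{Koch,GHS}. The other lets each particle choose its next edge in proportion to the edge flows~\cite{Lovasz}. Example~\ref{ex:fail} is a decomposable flow on four nodes for which both methods fail, the first for every order of the walks. Our proof has three steps.

\begin{description}
\item[Exhaustion:] A separation argument produces the subflows $g^n$. If they did not exist, a level set of the separating functional would be a cut with too large an imbalance.
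\item[Counting infinite walks:] An infinite walk that uses the labels $1,\dots,n$ at least once but only finitely often must pass between these labels and the larger ones. Sorting limits the total mass of such passages to the conservation error of $g^n$, up to a vanishing term.
\item[Isolating the rest:] The proportional fraction forces all other walks into a set of node--time pairs that exchanges no flow with its complement. There the travel times vanish, and the problem becomes static.
\end{description}

These steps use little about time, so we carry them out for arbitrary measurable digraphs (Theorem~\ref{thm:general}).

\subsection{Applications of the Cut Criterion}

A locally integrable flow is decomposable whenever the volume in the network has lower limit zero at both ends of the time axis, and in particular whenever its total travel time is finite (Corollary~\ref{cor:vol}). Section~\ref{sec:eq} extends the equivalence of edge-based and walk-based dynamic equilibria from~\cite{GHS} to inflows that last forever.

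\subsection{Related Work}

The closest work is~\cite{GHS}, whose results are applied to tolls in~\cite{GHStolls}. We take from it the formulation of the problem, the device of freezing the travel times, and the pointwise treatment of zero-time cycles. Our account of Koch's thesis~\cite{Koch} also follows~\cite{GHS}.

Lov\'asz~\cite[Theorem~4.17]{Lovasz} used Markov chains to decompose \emph{finite} acyclic flows on a standard Borel space into walks. For integrable flows, the removal of continuity and FIFO is close to his result. Our main contribution concerns infinite mass.

Our criterion has the form of a theorem on infinite digraphs: the edges can be partitioned into directed cycles if and only if every vertex set has equally many entering and leaving edges. This was asserted by Nash-Williams~\cite{NW}, posed as a conjecture by Thomassen~\cite{Thomassen}, and proved by Jo\'o~\cite{Joo}. In the countable case one removes a cycle through each edge in turn. That argument relies on integrality, since one cycle uses up an edge.

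For real-valued flows on countable digraphs, Bertini, Faggionato and Gabrielli~\cite{BFG} and Gabrielli and Minelli~\cite{GM} give a sufficient condition for decomposability into finite cycles or paths, called zero flux towards infinity. The paper~\cite{GM} also gives a different, necessary condition. Sums of finite paths in countable networks are studied by Aharoni et al.~\cite{ABGPS}. Superposition principles for currents are due to Smirnov~\cite{Smirnov} and Paolini and Stepanov~\cite{PS}. Ambrosio, Renzi and Vitillaro~\cite{ARV} treat locally finite mass by allowing open-ended curves. We are not aware of an earlier cut criterion or min--max formula for $\sigma$-finite flows.

Several of our tools are classical. Lemma~\ref{lem:exhaust} is an approximate relative of Hoffman's circulation theorem~\cite{Hoffman}, and separation arguments for flows appear in~\cite{Lovasz,GM}. We also use the mass transport principle~\cite[Chapter~8]{LP} and the idea of Hopf's decomposition into conservative and dissipative parts~\cite[Chapter~1]{Aaronson}. We prove the versions that we need.

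\section{The Model}

\subsection{Network}

Let $G=(V,E)$ be a finite directed graph with source $s$ and destination $d\ne s$. We write $\delta^+(v)$ and $\delta^-(v)$ for the edges leaving and entering $v$, and $\mathcal C$ for the set of simple cycles. Each edge has a Borel travel time $D_e:\R\to[0,\infty)$ and an exit time $T_e(t)=t+D_e(t)$. If travel times depend on the flow, we evaluate them at the flow to be decomposed and keep them fixed, as in~\cite{GHS}.

All sets and functions below are Borel, and all measures are nonnegative. The positive and negative parts of a function $u$ are $u^+$ and $u^-$. We use $\N=\{1,2,\dots\}$ and $\infty\cdot0=0$.

\subsection{Dynamic Flows}

\begin{definition}
An \emph{edge $s,d$-flow} is a family $g=(g_e)_{e\in E}$ of $\sigma$-finite measures on $\R$ for which there are $\sigma$-finite measures $r$ and $b$ with
\begin{equation}\label{eq:cons}
1_{v=s}\,r+\sum_{e\in\delta^-(v)}g_e\circ T_e^{-1}=1_{v=d}\,b+\sum_{e\in\delta^+(v)}g_e\qquad\text{for all }v\in V.
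\end{equation}
It is \emph{integrable} if all $g_e$ are finite, and \emph{locally integrable} if they are finite on bounded sets.
\end{definition}

Here $g_e(\mathfrak T)$ is the amount entering $e$ during $\mathfrak T\subseteq\R$, while $r$ and $b$ are the network inflow and outflow. Since $\sigma$-finite summands can be cancelled, $r$ and $b$ are the only measures that satisfy~\eqref{eq:cons} for the given $g$.

A \emph{cut} is a set $X\subseteq V\times\R$. With $X_v=\{t:(v,t)\in X\}$, put
\begin{align*}
\inn(X)&=r(X_s)+\sum_{e=(v,v')\in E}g_e\bigl(T_e^{-1}(X_{v'})\setminus X_v\bigr),\\
\out(X)&=b(X_d)+\sum_{e=(v,v')\in E}g_e\bigl(X_v\setminus T_e^{-1}(X_{v'})\bigr).
\end{align*}
The \emph{imbalances} of $g$ are
\begin{equation}\label{eq:delta}
\Delta^+=\sup_{\out(X)<\infty}\bigl(\inn(X)-\out(X)\bigr),\qquad
\Delta^-=\sup_{\inn(X)<\infty}\bigl(\out(X)-\inn(X)\bigr).
\end{equation}
They lie in $[0,\infty]$, as $X=\emptyset$ shows. We call $g$ \emph{balanced} if $\Delta^+=\Delta^-=0$, that is, if $\inn(X)=\out(X)$ for every cut.

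\subsection{Flow Decomposition}

A \emph{trajectory} is a sequence $(e_i,t_i)_{i\in I}$, indexed by a nonempty interval $I\subseteq\Z$, in which the $e_i$ form a walk and $t_{i+1}=T_{e_i}(t_i)$. If there is a first edge, it must leave $s$. If there is a last edge, it must enter $d$. Let $\F^+$ be the set of trajectories without a last edge, and $\F^-$ the set of those without a first edge. Spaces of sequences carry the product $\sigma$-algebra, after padding with a dummy symbol.

A \emph{zero-cycle inflow} into $c\in\mathcal C$ is a measure $h_c$ concentrated on the times $t$ at which $D_e(t)=0$ for all $e\in c$.

\begin{definition}
A \emph{generalized decomposition} of $g$ consists of a measure $H$ on trajectories and zero-cycle inflows $(h_c)_{c\in\mathcal C}$ such that, for all $e\in E$ and $\mathfrak T\subseteq\R$,
\begin{equation}\label{eq:dec}
g_e(\mathfrak T)=\int\#\{i:e_i=e,\ t_i\in\mathfrak T\}\di H+\sum_{c\ni e}h_c(\mathfrak T).
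\end{equation}
It is a \emph{flow decomposition} if $H(\F^+\cup\F^-)=0$. A flow decomposition is \emph{pure} if all $h_c$ vanish.
\end{definition}

Up to indexing, a finite trajectory is an $s,d$-walk $w$ together with a departure time $t$. Let $A_{w,j}(t)$ be the time at which it enters its $j$-th edge $w[j]$. A flow decomposition thus amounts to walk inflows $h_w$ and zero-cycle inflows $h_c$ with
\[
g_e=\sum_w\ \sum_{j:\,w[j]=e}h_w\circ A_{w,j}^{-1}+\sum_{c\ni e}h_c .
\]
This is the definition of~\cite{GHS}. If the $g_e$ have Lebesgue densities, then so do all $h_w$ and $h_c$, because each is dominated by some $g_e$. For flows given by rates, our decompositions are therefore given by rates too.

\begin{theorem}\label{thm:main}
For an edge $s,d$-flow $g$, the following are equivalent:
\begin{enumerate}[label=\alph*),nosep]
\item $g$ has a flow decomposition;
\item $g$ is balanced;
\item $g$ is a countable sum of integrable edge $s,d$-flows.
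\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:minmax}
Every edge $s,d$-flow has a generalized decomposition $(H,(h_c))$ with
\[
H(\F^+)=\Delta^+\qquad\text{and}\qquad H(\F^-)=\Delta^-
\]
such that every generalized decomposition $(H',(h'_c))$ of the same flow satisfies
\[
H'(\F^+)\ge\Delta^+,\qquad H'(\F^-)\ge\Delta^-,\qquad\sum_{c\ni e}h'_c\ge\sum_{c\ni e}h_c\quad(e\in E).
\]
\end{theorem}

For the last theorem, fix a $\sigma$-finite measure $\rho$ with respect to which $b$ and all $g_e$ have densities $\hat b$ and $\hat g_e$. One can always take $\rho=b+\sum_eg_e$. Call $U\subseteq V$ \emph{sealed at time $t$} if
\begin{itemize}[nosep]
\item some edge $e$ with tail in $U$ has $\hat g_e(t)>0$,
\item every such edge has its head in $U$ and satisfies $D_e(t)=0$, and
\item $d\notin U$ or $\hat b(t)=0$.
\end{itemize}
The absence of sealed sets is the counterpart of the cycle condition in~\cite[Theorem~2.5]{GHS}.

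\begin{theorem}\label{thm:pure}
An edge $s,d$-flow has a pure flow decomposition if and only if it is balanced and, for $\rho$-almost every $t$, no node set is sealed at $t$.
\end{theorem}

\section{Measurable Networks}\label{sec:networks}

This section states the general result behind the three theorems. Its proof is deferred to Section~\ref{sec:proofs}.

\begin{definition}
A \emph{measurable network} consists of standard Borel spaces $N$ of nodes and $\A$ of arcs, tail and head maps $\tl,\hd:\A\to N\sqcup\{*\}$, and a $\sigma$-finite measure $g$ on $\A$. We require that
\[
\nu(X):=g(\tl^{-1}(X))=g(\hd^{-1}(X))\qquad\text{for all }X\subseteq N,
\]
and that $\nu$ is $\sigma$-finite.
\end{definition}

The symbol $*$ stands for the outside of the network. An arc \emph{enters} $X\subseteq N$ if its head is in $X$ and its tail is not, and it \emph{leaves} $X$ in the opposite case. Let $\inn(X)$ and $\out(X)$ be the $g$-measures of these two sets of arcs, and define $\Delta^\pm$ by~\eqref{eq:delta}. We call $X$ \emph{isolated} if $\inn(X)=\out(X)=0$.

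A \emph{route} is a sequence of arcs $(a_i)_{i\in I}$, indexed by a nonempty interval, with $\hd a_i=\tl a_{i+1}\in N$ for consecutive indices. Its first arc, if any, has tail $*$, and its last arc, if any, has head $*$. The sets $\F^\pm$ are defined as before. The \emph{load} of a measure $H$ on routes is the measure
\[
\ell(H)(B)=\int\#\{i:a_i\in B\}\di H,\qquad B\subseteq\A.
\]

\begin{theorem}\label{thm:general}
Every measurable network has an isolated set $Z\subseteq N$ and a measure $H$ on routes with the following properties.
\begin{enumerate}[label=\alph*),nosep]
\item $\ell(H)$ is the restriction of $g$ to the arcs whose tail is not in $Z$.
\item $H(\F^+)\le\Delta^+$ and $H(\F^-)\le\Delta^-$.
\item If $\tau:N\to\R$ satisfies $\tau(\tl a)\le\tau(\hd a)$ for all arcs with both ends in $N$, then equality holds for $g$-almost every arc with both ends in $Z$.
\end{enumerate}
\end{theorem}

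The following consequence also covers countably infinite graphs, several sources and sinks, and negative travel times.

\begin{corollary}
In a measurable network, $g$ is the load of a measure on finite routes if and only if $\Delta^+=\Delta^-=0$ and every isolated set is $\nu$-null.
\end{corollary}

\begin{proof}
A finite route enters and leaves any $X\subseteq N$ equally often, and at least once if it visits $X$. Integrating gives necessity. Sufficiency follows from parts a) and b) of Theorem~\ref{thm:general}.
\end{proof}

\paragraph{Time expansion.}
An edge $s,d$-flow defines a measurable network with $N=V\times\R$. For every $t\in\R$ it has an arc $(e,t)$ from $(v,t)$ to $(v',T_e(t))$ for each edge $e=(v,v')$, an \emph{entry arc} from $*$ to $(s,t)$, and an \emph{exit arc} from $(d,t)$ to $*$. These families of arcs carry the measures $g_e$, $r$ and $b$. The conditions on $\nu$ hold by~\eqref{eq:cons}, and the two definitions of $\inn$ and $\out$ agree.

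Adding an entry arc before a first edge and an exit arc after a last edge identifies trajectories with routes. A generalized decomposition puts exactly the loads $r$ and $b$ on the entry and exit arcs. Indeed, routes and zero cycles conserve flow, so these two loads satisfy~\eqref{eq:cons}, which determines them.

\section{Flow Decomposition}

\subsection{General Flow Decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
We work in the time expansion.

\emph{Lower bounds.} Let $(H',(h'_c))$ be a generalized decomposition and $X$ a cut. Along a route, arcs entering $X$ and arcs leaving $X$ alternate. Every entering arc is followed by a leaving arc unless the route stays in $X$ forever, which requires that it belongs to $\F^+$. A zero cycle enters and leaves $X$ equally often. Integration gives
\[
\inn(X)\le\out(X)+H'(\F^+).
\]
Hence $H'(\F^+)\ge\Delta^+$. Reading routes backwards gives $H'(\F^-)\ge\Delta^-$.

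\emph{Existence.} Take $Z$ and $H$ from Theorem~\ref{thm:general}. On an edge $e=(v,v')$, the flow not covered by $H$ is the restriction $z_e$ of $g_e$ to $Z_v$. Since $Z$ is isolated, the arcs with tail in $Z$ and those with head in $Z$ agree up to a null set, and $r(Z_s)=b(Z_d)=0$. Part~c) with $\tau(v,t)=t$ gives
\begin{equation}\label{eq:zero}
D_e(t)=0\qquad\text{for $z_e$-almost every }t.
\end{equation}
Restricting~\eqref{eq:cons} to $Z_v$ therefore yields $\sum_{e\in\delta^-(v)}z_e=\sum_{e\in\delta^+(v)}z_e$. So the $\rho$-densities of the $z_e$ form a static circulation at almost every time.

Go through the finitely many cycles $c\in\mathcal C$. Let $\hat h_c$ be the pointwise minimum of the current densities on $c$, and subtract it along $c$. At almost every time, what remains is a nonnegative circulation that vanishes on some edge of every cycle, and hence vanishes entirely. Thus the measures $h_c=\hat h_c\rho$ satisfy $z_e=\sum_{c\ni e}h_c$. They are zero-cycle inflows by~\eqref{eq:zero}. We have found a generalized decomposition, and part~b) together with the lower bounds gives $H(\F^\pm)=\Delta^\pm$.

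\emph{Minimality of the cycle flow.} Let $(H',(h'_c))$ be any generalized decomposition. As $Z$ is isolated, $H'$-almost every route that visits $Z$ stays in $Z$ forever. By~\eqref{eq:zero}, it then enters infinitely many edges at one and the same time. Partition $\R$ into countably many sets $\mathfrak T_k$ with $\sum_eg_e(\mathfrak T_k)<\infty$. By~\eqref{eq:dec}, almost every route enters only finitely many edges during each $\mathfrak T_k$. So almost no route visits $Z$, and $\sum_{c\ni e}h'_c\ge z_e$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:minmax} shows that a) and b) are equivalent. In a flow decomposition, each of the countably many measures $h_w$ and $h_c$ is $\sigma$-finite. Splitting them into finite measures shows that a) implies c). An integrable flow has finite $r$ and $b$, so
\[
\inn(X)-\out(X)=g(\hd^{-1}(X))-g(\tl^{-1}(X))=0
\]
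in its time expansion. Since $\inn(X)$ and $\out(X)$ are countably additive in the flow, c) implies b).
\end{proof}

Let $\vol(t)=\sum_eg_e(\{t':t'\le t<T_e(t')\})$ be the volume in the network at time $t$.

\begin{corollary}\label{cor:vol}
A locally integrable edge $s,d$-flow satisfies $\Delta^\pm\le\liminf_{t\to\pm\infty}\vol(t)$. In particular, it has a flow decomposition if its total travel time $\sum_e\int D_e\di g_e$ is finite.
\end{corollary}

\begin{proof}
Take $H$ from Theorem~\ref{thm:minmax}. Almost every trajectory enters only finitely many edges in each bounded time interval. So almost every trajectory in $\F^+$ has $t_i\to\infty$ and contributes to $\vol(t)$ for all large $t$. Fatou's lemma gives the bound on $\Delta^+=H(\F^+)$, and $\Delta^-$ is treated in the same way. The total travel time equals $\int\vol(t)\di t$. If it is finite, both lower limits are zero.
\end{proof}

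The next example shows why the methods for finite mass do not suffice.

\begin{example}\label{ex:fail}
Take edges $(s,v)$ and $(v,d)$ with travel time $1$, and edges $(v,u)$ and $(u,v)$ with travel time $1/2$. Given numbers $b_n\in[0,1/2]$, put $B_0=0$ and $B_n=b_1+\dots+b_n$. Flow enters $(s,v)$ at rate $1$ from time $0$ on. During $[n,n+1)$, $n\in\N$, it enters $(v,d)$ at rate $b_n$ and $(v,u)$ at rate $n-B_n\ge n/2$. Flow reaching $u$ continues to $v$. This is a locally integrable edge $s,d$-flow. The $s,d$-walks are the walks $w_j$ that go around the cycle $j\ge0$ times.

If $\sum_nb_n<\infty$, the cut $V\times\R$ is unbalanced. If $\sum_nb_n=\infty$, send flow into $w_j$ during $[n-1,n)$ at a rate equal to the length of
\[
(n-1,n]\cap(B_{n+j-1},B_{n+j}].
\]
These rates sum to $1$ over $j$. During $[k,k+1)$ they induce the rate $b_k$ on $(v,d)$ and the rate $k-B_k$ on $(v,u)$. So they form a pure flow decomposition.

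Now let $b_n=1/(n+1)$, so that the flow is decomposable. Suppose we first subtract as much as possible along some $w_j$. The edge $(v,d)$ limits the inflow rate during $[n-1,n)$ to $b_{n+j}$. These rates are feasible, since they load the cycle at rate at most $k/2$ during $[k,k+1)$. The remaining flow has infinite network inflow and network outflow $B_j<\infty$, so it is not decomposable. Greedy subtraction thus fails for every order of the walks. In particular, it need not preserve decomposability, the invariant behind Koch's proof idea.

Under proportional routing, a particle at $v$ during $[n,n+1)$ turns to $d$ with probability $b_n/(b_n+n-B_n)$. These probabilities are less than $1$ and summable. Hence a positive fraction of the flow never arrives.
\end{example}

\subsection{Pure Flow Decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:pure}]
``$\Rightarrow$'': The flow is balanced by Theorem~\ref{thm:main}. There are finitely many node sets, so if the second condition fails, one set $U$ is sealed throughout a set $\mathfrak T$ with $\rho(\mathfrak T)>0$. Then $X=U\times\mathfrak T$ satisfies $\out(X)=0$ and $\nu(X)>0$. A pure decomposition sends a positive mass of finite routes through $X$. Each of them leaves $X$, a contradiction.

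``$\Leftarrow$'': Since the flow is balanced, the decomposition constructed for Theorem~\ref{thm:minmax} is a flow decomposition. Its cycle flow is $(z_e)$. By $\out(Z)=0$ and~\eqref{eq:zero}, the set $\{v:(v,t)\in Z\}$ is sealed at almost every time $t$ at which some $z_e$ has positive density. Hence all $z_e$ vanish.
\end{proof}

\subsection{Decomposition into Paths}

For simple paths, an efficiently testable criterion does not exist unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
It is NP-hard to decide whether an edge $s,d$-flow has a pure flow decomposition that uses only simple paths. This holds even if all travel times equal $1$ and each $g_e$ has a constant rational rate on one interval $[j,j+1)$, $j\in\Z$, and vanishes elsewhere.
\end{theorem}

\begin{proof}
Given a simple graph $K$ on $\{1,\dots,n\}$ and a rational $k\ge1$, it is NP-hard to decide whether the fractional chromatic number of $K$ is at most $k$~\cite{LY}. Since subsets of independent sets are independent, this holds if and only if some random independent set contains each vertex with probability exactly $1/k$.

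Create nodes $s=v_0,v_1,\dots,v_n=d$ and a node $u_f$ for each edge $f$ of $K$. Join $v_{i-1}$ to $v_i$ by two paths $P_i$ and $P_i'$ with $L=n+1$ edges each. The path $P_i$ visits all $u_f$ with $i\in f$. All other inner nodes of the two paths are new. The $2n$ paths are edge-disjoint because $K$ is simple. Set all travel times to $1$. During $[(i-1)L+j-1,(i-1)L+j)$, let flow enter the $j$-th edge of $P_i$ at rate $1/k$ and the $j$-th edge of $P'_i$ at rate $1-1/k$. This is an edge $s,d$-flow with network inflow rate $1$ on $[0,1)$.

In each of these unit intervals only the two named edges receive flow. A decomposition can therefore use only the walks $w_S$, $S\subseteq\{1,\dots,n\}$, that follow $P_i$ for $i\in S$ and $P'_i$ for $i\notin S$. The walk $w_S$ is simple exactly when $S$ is independent. The masses $\lambda_S=h_{w_S}(\R)$ of a decomposition satisfy $\sum_S\lambda_S=1$ and $\sum_{S\ni i}\lambda_S=1/k$ for every $i$. Conversely, any nonnegative solution of these equations gives a decomposition with constant rates $\lambda_S$ on $[0,1)$.
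\end{proof}

\section{Dynamic Equilibria with Unbounded Total Inflow}\label{sec:eq}

We use the equilibrium notions of~\cite[Section~5]{GHS}. Assume that $d$ is reachable from every node. Let $C_e:\R\to[0,\infty)$ be Borel edge costs, evaluated at the given flow $g$, such that every traversal of a cycle has positive cost. Let $R_v(t)$ be the infimum of the costs of $v,d$-walks started at time $t$. These functions are finite and Borel, $R_d=0$, and every edge $e=(v,v')$ satisfies
\begin{equation}\label{eq:active}
R_v(t)\le C_e(t)+R_{v'}(T_e(t)).
\end{equation}
The edge is \emph{active} at $t$ if equality holds. The flow is an \emph{edge-based equilibrium} if each $e$ is active $g_e$-almost everywhere. A pure flow decomposition is a \emph{walk-based equilibrium} if almost every trajectory is a cheapest $s,d$-walk for its departure time.

\begin{corollary}
An edge $s,d$-flow $g$ is induced by a walk-based equilibrium if and only if it is a balanced edge-based equilibrium. An edge-based equilibrium is automatically balanced if it is locally integrable, vanishes before time $0$, and all costs are at least some $c_0>0$.
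\end{corollary}

\begin{proof}
As in~\cite{GHS}, summing~\eqref{eq:active} shows that a finite trajectory is cheapest if and only if it uses only active edges. With~\eqref{eq:dec} and Theorem~\ref{thm:main}, this proves necessity.

Conversely, take a generalized decomposition of an edge-based equilibrium. Almost all of its trajectories and zero cycles use only active edges. An active zero cycle has cost zero, so all $h_c$ vanish. If $g$ is balanced, we can choose the trajectories finite and obtain a walk-based equilibrium.

Under the additional assumptions, the nonnegative label $R$ drops by at least $c_0$ along each active edge, so $H(\F^+)=0$. Almost every trajectory enters only finitely many edges before any given time, so $H(\F^-)=0$. By Theorem~\ref{thm:minmax}, $g$ is balanced.
\end{proof}

\section{Structural Properties of Measurable Networks}\label{sec:proofs}

We now fix a measurable network and prove Theorem~\ref{thm:general}.

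\subsection{Exhaustion by Integrable Subflows}

For a $g$-integrable function $\varphi:\A\to[0,1]$, let $\partial\varphi\in L^1(\nu)$ be defined by
\[
\int_X\partial\varphi\di\nu=\int_{\hd^{-1}(X)}\varphi\di g-\int_{\tl^{-1}(X)}\varphi\di g\qquad(X\subseteq N).
\]
It exists by the Radon--Nikodym theorem and measures how far $\varphi g$ is from conserving flow.

\begin{lemma}\label{lem:exhaust}
There are $g$-integrable functions $0=\varphi_0\le\varphi_1\le\dots\le1$ that converge pointwise to $1$ and satisfy, for all $n\in\N$,
\[
\|(\partial\varphi_n)^+\|_1\le\Delta^++\tfrac1n,\qquad\|(\partial\varphi_n)^-\|_1\le\Delta^-+\tfrac1n .
\]
\end{lemma}

\begin{proof}
Choose sets $\A_1\subseteq\A_2\subseteq\dots$ of finite measure with union $\A$. Given $\varphi_{n-1}$, put $f=\max(\varphi_{n-1},1_{\A_n})$ and $c^\pm=\Delta^\pm+1/n$. It suffices to show that the sets
\begin{align*}
\mathcal K&=\{\partial\varphi:f\le\varphi\le1,\ \varphi\text{ is $g$-integrable}\},\\
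\mathcal O&=\{u\in L^1(\nu):\|u^+\|_1<c^+,\ \|u^-\|_1<c^-\}
\end{align*}
intersect. Both are nonempty and convex, and $\mathcal O$ is open. Suppose that they are disjoint. Since $\nu$ is $\sigma$-finite, the Hahn--Banach theorem gives a nonzero $p\in L^\infty(\nu)$ with
\begin{equation}\label{eq:sep}
\sup_{u\in\mathcal O}\int pu\di\nu\le\inf_{u\in\mathcal K}\int pu\di\nu .
\end{equation}
Let $m^\pm=\|p^\pm\|_\infty$. Choose a representative with $-m^-\le p\le m^+$, and set $p(*)=0$.

The left side of~\eqref{eq:sep} equals $c^+m^++c^-m^-$. To approach this value, concentrate $u^+$ on a set of finite measure where $p$ is close to $m^+$, and $u^-$ on one where $p$ is close to $-m^-$. Omit the respective part if $m^+=0$ or $m^-=0$.

For the right side put $\psi=p\circ\hd-p\circ\tl$, so that $\int p\,\partial\varphi\di\nu=\int\psi\varphi\di g$. Insert $\varphi=\max(f,1_{\A_k\cap\{\psi<0\}})$ and let $k\to\infty$. This gives
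\begin{equation}\label{eq:lower}
c^+m^++c^-m^-+\int\psi^-\di g\le\int\psi^+f\di g<\infty .
\end{equation}
In particular, all terms on the left are finite.

For $\lambda>0$ let $X_\lambda=\{p>\lambda\}$ and $Y_\lambda=\{p<-\lambda\}$, which are subsets of $N$. Every arc $a$ satisfies
\[
\psi^+(a)=\int_0^{m^+}1[a\text{ enters }X_\lambda]\di\lambda+\int_0^{m^-}1[a\text{ leaves }Y_\lambda]\di\lambda .
\]
The same formula holds for $\psi^-$ with ``enters'' and ``leaves'' exchanged. By Tonelli's theorem and~\eqref{eq:delta},
\begin{align*}
\int\psi^+\di g&=\int_0^{m^+}\inn(X_\lambda)\di\lambda+\int_0^{m^-}\out(Y_\lambda)\di\lambda\\
&\le\int_0^{m^+}\bigl(\out(X_\lambda)+\Delta^+\bigr)\di\lambda+\int_0^{m^-}\bigl(\inn(Y_\lambda)+\Delta^-\bigr)\di\lambda\\
&=\int\psi^-\di g+\Delta^+m^++\Delta^-m^- .
\end{align*}
As $f\le1$, comparison with~\eqref{eq:lower} yields $(m^++m^-)/n\le0$. This contradicts $p\ne0$.
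\end{proof}

\subsection{Sorted Routing}

We use the disintegration theorem in the following form. If a Borel map $f$ between standard Borel spaces sends a measure $\mu$ to a $\sigma$-finite measure $\eta$, then $\mu=\int\mu_x\di\eta(x)$ for a probability kernel with $\mu_x(f^{-1}(x))=1$ almost everywhere. See~\cite[Chapter~6]{Kallenberg} for finite measures. The general case follows by partitioning the target into sets of finite measure.

Let $\Omega=\A\times\N$ be the space of labelled arcs. An element $\omega=(a,n)$ has the head and tail of $a$ and the label $\lab\omega=n$. With the functions of Lemma~\ref{lem:exhaust}, define
\[
\mu(B\times\{n\})=\int_B(\varphi_n-\varphi_{n-1})\di g,\qquad W_n=\{\omega:\lab\omega\le n\}.
\]
Then $\mu$ projects to $g$, and $\mu(W_n)<\infty$. Disintegrate along the head and tail maps:
\[
\mu|_{\{\hd\in N\}}=\int\mu_x^{\inn}\di\nu(x),\qquad\mu|_{\{\tl\in N\}}=\int\mu_x^{\out}\di\nu(x).
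\]
Finally, fix a $\nu$-integrable function $\theta:N\to(0,1)$. It is the fraction of flow that will be matched proportionally.

\begin{lemma}\label{lem:turn}
There is a measure $\pi$ on $\Omega\times\Omega$ such that
\begin{enumerate}[label=\alph*),nosep]
\item its marginals are $\mu|_{\{\hd\in N\}}$ and $\mu|_{\{\tl\in N\}}$, and $\hd\omega=\tl\omega'$ for $\pi$-almost all $(\omega,\omega')$;
\item $\pi\ge\int\theta(x)\,\mu_x^{\inn}\otimes\mu_x^{\out}\di\nu(x)$;
\item $\limsup_n\pi(W_n\times W_n^c)\le\Delta^+$ and $\limsup_n\pi(W_n^c\times W_n)\le\Delta^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha_n(x)=\mu_x^{\inn}(W_n)$ and $\beta_n(x)=\mu_x^{\out}(W_n)$ for $n\ge0$. Both sequences increase from $0$ to $1$, and $\alpha_n-\beta_n=\partial\varphi_n$ almost everywhere. For fixed $x$, consider the intervals $J_n=(\alpha_{n-1}(x),\alpha_n(x)]$ and $J'_m=(\beta_{m-1}(x),\beta_m(x)]$. Their lengths are the probabilities of the label $n$ under $\mu^{\inn}_x$ and of the label $m$ under $\mu_x^{\out}$. With $0/0=0$, set
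\begin{align*}
k_x(n,m)&=\theta(x)+(1-\theta(x))\frac{|J_n\cap J'_m|}{|J_n|\,|J'_m|},\\
\pi(\mathrm d\omega,\mathrm d\omega')&=\int k_x(\lab\omega,\lab\omega')\,\mu_x^{\inn}(\mathrm d\omega)\,\mu_x^{\out}(\mathrm d\omega')\di\nu(x).
\end{align*}
We have $\sum_mk_x(n,m)|J'_m|=1$ whenever $|J_n|>0$, and $\sum_nk_x(n,m)|J_n|=1$ whenever $|J'_m|>0$. This proves a). Part b) holds since $k_x\ge\theta(x)$. Finally,
\[
\pi(W_n\times W_n^c)=\int\Bigl(\theta\alpha_n(1-\beta_n)+(1-\theta)(\alpha_n-\beta_n)^+\Bigr)\di\nu\le\int\theta(1-\beta_n)\di\nu+\Delta^++\frac1n .
\]
The last integral tends to zero by dominated convergence. Exchanging $\alpha$ and $\beta$ gives the second bound in c).
\end{proof}

Disintegrating $\pi$ along its two coordinates gives probability kernels $P$ on $\{\hd\in N\}$ and $\hat P$ on $\{\tl\in N\}$ with
\[
\pi(\mathrm d\omega,\mathrm d\omega')=\mu(\mathrm d\omega)P(\omega,\mathrm d\omega')=\mu(\mathrm d\omega')\hat P(\omega',\mathrm d\omega).
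\]
Let $\Gamma$ be the space of sequences $\gamma=(\gamma_i)_{i\in I}$ in $\Omega$, where $I=I(\gamma)$ is an interval containing $0$. Starting from $\gamma_0=\omega$, generate $\gamma_1,\gamma_2,\dots$ by $P$, stopping if the current arc has head $*$. Independently, generate $\gamma_{-1},\gamma_{-2},\dots$ by $\hat P$, stopping if the current arc has tail $*$. Let $\mathbb P_\omega$ be the law of the resulting sequence, and put $M=\int\mathbb P_\omega\di\mu(\omega)$.

For $i\in I(\gamma)$, define the shift by $(S^i\gamma)_j=\gamma_{i+j}$. For $B\subseteq\Gamma$, let
\[
\kappa_B(\gamma)=\#\{i\in I(\gamma):S^i\gamma\in B\}.
\]

\begin{lemma}\label{lem:mtp}
All $B,B'\subseteq\Gamma$ satisfy $\int_B\kappa_{B'}\di M=\int_{B'}\kappa_B\di M$. In particular, $M(B)=0$ implies $\kappa_B=0$ almost everywhere.
\end{lemma}

\begin{proof}
Under $M$ restricted to $\{1\in I\}$, the pair $(\gamma_0,\gamma_1)$ is distributed according to $\pi$. Given this pair, the sequence continues independently backwards from the first entry by $\hat P$ and forwards from the second by $P$. The same description applies to $(\gamma_{-1},\gamma_0)$ under $M$ restricted to $\{-1\in I\}$. So $S$ is a measure-preserving bijection from $\{1\in I\}$ to $\{-1\in I\}$. By composition and inversion, $S^i$ is a measure-preserving bijection from $\{i\in I\}$ to $\{-i\in I\}$ for every $i\in\Z$. Hence
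\[
M(\gamma\in B,\ i\in I,\ S^i\gamma\in B')=M(\gamma\in B',\ -i\in I,\ S^{-i}\gamma\in B).
\]
Sum over $i$. For the last statement, take $B'=\Gamma$.
\end{proof}

By Lemmas~\ref{lem:turn}a) and~\ref{lem:mtp}, almost every $\gamma$ becomes a route when its labels are erased.

\subsection{The Recurrent Part}

Let $\Lambda^+$ be the set of $\gamma$ that visit each $W_n$ at only finitely many indices $i\ge0$. Define $\Lambda^-$ in the same way with $i\le0$, and put $\Lambda=\Lambda^+\cap\Lambda^-$. These sets are shift-invariant and contain all finite sequences. Call $B\subseteq\Gamma$ \emph{wandering} if $\kappa_B\le1$ almost everywhere.

\begin{lemma}\label{lem:rec}
\leavevmode
\begin{enumerate}[label=\alph*),nosep]
\item Every wandering set $B$ satisfies $M(B\setminus\Lambda)=0$.
\item There is a set $Z\subseteq N$ such that, for $M$-almost every $\gamma$,
\[
\gamma\notin\Lambda\iff\tl\gamma_0\in Z\iff\hd\gamma_0\in Z .
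\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) For $B'=\{\gamma_0\in W_n\}$, Lemma~\ref{lem:mtp} gives $\int_B\kappa_{B'}\di M\le M(B')=\mu(W_n)<\infty$. So almost every $\gamma\in B$ visits each $W_n$ finitely often.

b) Let $B_n$ be the set of $\gamma$ whose last visit to $W_n$ occurs at index $0$. It is wandering, so $B_n\setminus\Lambda$ is null. Every $\gamma\in\Lambda^+\setminus\Lambda$ has a shift in $B_n\setminus\Lambda$, where $n=\lab\gamma_0$. By Lemma~\ref{lem:mtp}, $\Lambda^+\setminus\Lambda$ is null. Using first visits, we see that $\Lambda^-\setminus\Lambda$ is null too.

Put $u(\omega)=\mathbb P_\omega(\Lambda)$. For $\mu$-almost every $\omega$ we thus have
\begin{equation}\label{eq:u}
u(\omega)=\mathbb P_\omega(\Lambda^+)=\mathbb P_\omega(\Lambda^-).
\end{equation}
The events $\Lambda^+$ and $\Lambda^-$ are independent under $\mathbb P_\omega$, so $u=u^2$ almost everywhere. Therefore $1_\Lambda(\gamma)=u(\gamma_0)$ for almost every $\gamma$. By Lemma~\ref{lem:mtp} and the invariance of $\Lambda$, also $1_\Lambda(\gamma)=u(\gamma_1)$ almost everywhere on $\{1\in I\}$. In other words, $u(\omega)=u(\omega')$ for $\pi$-almost all pairs.

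Since $\theta>0$, Lemma~\ref{lem:turn}b) shows that, for $\nu$-almost every $x$, the same equality holds for $\mu^{\inn}_x\otimes\mu_x^{\out}$-almost all pairs. By Fubini's theorem, $u$ is then almost surely equal to the constant $\bar u(x)=\int u\di\mu_x^{\out}$ under both $\mu_x^{\inn}$ and $\mu_x^{\out}$.

Set $\bar u(*)=1$. If $\hd\omega=*$, then $\mathbb P_\omega(\Lambda^+)=1$, and if $\tl\omega=*$, then $\mathbb P_\omega(\Lambda^-)=1$. In view of~\eqref{eq:u}, we obtain
\[
u(\omega)=\bar u(\hd\omega)=\bar u(\tl\omega)\qquad\text{for $\mu$-almost every }\omega .
\]
The set $Z=\{x\in N:\bar u(x)=0\}$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Take $Z$ from Lemma~\ref{lem:rec}b). It is isolated, because the arc underlying $\gamma_0$ is distributed according to $g$.

A sequence in $\Lambda$ attains its smallest label at finitely many indices. Let $Q$ be the set of $\gamma\in\Lambda$ for which the first of these indices is $0$. Then $\kappa_Q=1_\Lambda$. Define $H$ as the image of $M|_Q$ under erasing the labels.

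\medskip\noindent
a) For $B\subseteq\A$, let $B'=\{\gamma:\gamma_0\in B\times\N\}$. Lemmas~\ref{lem:mtp} and~\ref{lem:rec}b) give
\[
\ell(H)(B)=\int_Q\kappa_{B'}\di M=\int_{B'}\kappa_Q\di M=M(B'\cap\Lambda)=g\bigl(B\setminus\tl^{-1}(Z)\bigr).
\]

\noindent
b) Let $Q_n$ be the set of $\gamma\in Q$ with $\gamma_0\in W_n$ and $\sup I=\infty$. These sets increase, and $M(Q_n)\to H(\F^+)$. Put
\[
L_n=\{\gamma:1\in I,\ \gamma_0\in W_n,\ \gamma_1\notin W_n\}.
\]
A sequence in $Q_n$ has a last visit to $W_n$ and continues after it. Thus $\kappa_{L_n}\ge1$ on $Q_n$, and
\[
M(Q_n)\le\int_Q\kappa_{L_n}\di M=\int_{L_n}\kappa_Q\di M\le M(L_n)=\pi(W_n\times W_n^c).
\]
Lemma~\ref{lem:turn}c) gives $H(\F^+)\le\Delta^+$. Likewise, a sequence in $Q$ with $\gamma_0\in W_n$ and $\inf I=-\infty$ has a first visit to $W_n$, preceded by an element of $W_n^c$. The same computation gives $H(\F^-)\le\limsup_n\pi(W_n^c\times W_n)\le\Delta^-$.

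\medskip\noindent
c) For $q\in\mathbb Q$, consider the arcs with both ends in $N$ and $\tau(\tl a)\le q<\tau(\hd a)$. A route contains at most one of them, because $\tau$ is nondecreasing along it. So the set of $\gamma$ that have such an arc at index $0$ is wandering. By both parts of Lemma~\ref{lem:rec}, almost none of these arcs has its tail in $Z$. Taking the union over $q$ proves the claim. \qed

\section{Conclusions and Open Problems}

Unbalanced cuts are the only obstruction to decomposing a dynamic flow into finite walks and zero-time cycles. Their imbalance equals the mass that must be sent along infinite walks, in each of the two time directions. Neither statement needs integrability, continuity or FIFO.

Lemma~\ref{lem:exhaust} is not constructive. It would be useful to identify finitely described flows of infinite mass for which $\Delta^\pm$ and an optimal decomposition can be computed. In view of Theorem~\ref{thm:hard}, it is also natural to ask for which classes of graphs decomposability into simple paths can be decided efficiently.

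\end{document}
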